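\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Gerry}{\textsc{Gerrymandering}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reach}{reach}

\title{Manipulating Districts without Separating Curves:\\
Short Proofs of Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the ballot-box model of gerrymandering, an agent opens $k$ of $m$ possible
boxes in the plane, each of $n$ voters uses the nearest open box, and the agent
wants a given candidate to win at least $\ell$ districts. Eiben, Fomin, Panolan,
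and Simonov [AAAI 2020] solved this problem in time $(m+n)^{\Oh(\sqrt k)}$ for a
constant number of candidates. They also proved that it is \textsf{W}[1]-hard
parameterized by $k+n$, and that the Exponential Time Hypothesis (ETH) excludes
running time $f(k,n)\cdot m^{o(\sqrt k)}$.

We give simpler proofs of both results. The algorithm needs only the
Lipton--Tarjan separator theorem: a short convexity argument shows that any
vertex separator $Q$ of the Delaunay graph of a solution splits the instance
along a union of $\Oh(|Q|)$ triangles. The lower bound is a direct reduction
from \textsc{Clique}, and it uses $\Oh(k^2)$ voters instead of exponentially
many.
\end{abstract}

\section{Introduction}

Whoever draws the electoral districts can often decide the election. A natural
safeguard is to let geometry draw them, by sending every voter to the nearest
ballot box. Lewenberg, Lev, and Rosenschein~\cite{LLR} observed that this still
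leaves the choice of the boxes open to manipulation, and proved that finding a
successful choice is \textsf{NP}-complete.

Trying all ways to open $k$ of $m$ boxes takes time $m^k n^{\Oh(1)}$, where $n$
is the number of voters. Eiben, Fomin, Panolan, and Simonov~\cite{EFPS} showed
that the right exponent is $\sqrt k$. Their algorithm guesses a closed curve
through the Voronoi diagram of the unknown solution and recurses on its two
sides. The curve is supplied by a theorem of Marx and Pilipczuk~\cite{MP}, which
in turn rests on sphere-cut decompositions. To use it, the algorithm makes two
general position assumptions on the boxes and adds three auxiliary boxes. It
also carries the segments of earlier curves through the recursion, with the
invariant that each stays inside a prescribed Voronoi region.

\begin{question}
Can one reach the exponent $\sqrt k$ without finding or maintaining a curve?
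\end{question}

We show that one can, and we also shorten the matching lower bound. For the
parameterized complexity notions involved, namely \textsf{W}[1]-hardness and the
Exponential Time Hypothesis (ETH), see~\cite{Book}.

\paragraph{Contribution}
We reprove both theorems of~\cite{EFPS} in full. The bound on $n$ in the first
one is an addition.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
Fix any number $|C|\ge 2$ of candidates. Then $\Gerry_{plurality}$ is
\textup{\textsf{W}[1]}-hard with respect to $k+n$, and under ETH it cannot be
solved in time $f(k,n)\cdot m^{o(\sqrt k)}$ for any computable $f$. Both
statements hold already for $n=\Oh(k^2)$.
\end{restatable}

We keep the layout of the reduction in~\cite{EFPS}, which follows the grid
tiling method of Marx~\cite{Marx}. We replace its exponentially growing groups
of voters by groups of nearly equal size, and we use convexity to force one open
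box per tile. The reduction then runs in polynomial time, so it also gives
\textsf{NP}-hardness for two candidates with the voters listed one by one.

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
If the number of candidates is constant, then for every voting rule $g$ there is
an algorithm for $\Gerry_g$ with running time $(m+n)^{\Oh(\sqrt k)}$.
\end{restatable}

The main simplification is in this theorem. We take an ordinary vertex separator
$Q$ of the Delaunay graph of a solution and then look at the Voronoi diagram of
$Q$ \emph{alone}. This small diagram can be cut into $\Oh(|Q|)$ triangles, each
of which is out of reach for one of the two sides (Lemma~\ref{lem:split}). The
curve, its invariant, the auxiliary boxes, and the two general position
assumptions all become unnecessary. The recursion is sound for \emph{any}
partition of the points, so triangles serve only to limit the number of
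partitions tried.

\paragraph{Related work}
Guessing a separator of an unknown solution goes back at least to Hwang, Chang,
and Lee~\cite{HCL}. The Voronoi version is due to Har-Peled~\cite{HP} for
approximation and to Marx and Pilipczuk~\cite{MP} for exact algorithms.
Cohen-Addad et al.~\cite{CMRR} applied it to clustering, and Birmpas et
al.~\cite{IRV} use sphere-cut decompositions for instant-runoff voting on planar
graphs. From~\cite{MP} we take the shape of the recursion and the idea of
discarding objects that conflict with the guess. From~\cite{EFPS} we take the
idea of recording vote counts at the separator boxes.

Vertex separators of Delaunay graphs appear in the analysis of local search by
Mustafa and Ray~\cite{MR}. The fact that a non-nearest point has a nearer
Delaunay neighbor is familiar from greedy routing~\cite{BM}. Bhattiprolu and
Har-Peled~\cite{BH} separate Voronoi diagrams by inserting new points, whereas
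our separator must consist of boxes of the solution. We have not found
Lemma~\ref{lem:split} in the literature.

\section{Preliminaries}

We write $[r]=\{1,\dots,r\}$ and use $\dist$ for Euclidean distance. The
distance from a point to a finite set is the distance to its nearest element,
with $\dist(x,\emptyset)=\infty$.

\subsection{Voting and \Gerry}

Each voter ranks a set $C$ of candidates. The \emph{tally} of a set of voters
records, for each of the $|C|!$ rankings, how many of them hold it. As
in~\cite{EFPS}, voting rules do not distinguish between voters. Thus a rule $g$
determines from the tally who wins, and we assume that it can be evaluated in
polynomial time. Under \emph{plurality}, a candidate wins if it is ranked first
strictly more often than any other candidate; this is also the convention of the
reduction in~\cite{EFPS}.

\begin{definition}[$\Gerry_g$~\cite{LLR}]
We are given candidates $C$, a target $p\in C$, a set $V$ of $n$ voters with
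rankings and positions in $\R^2$, a set $B\subset\R^2$ of $m$ ballot boxes, and
positive integers $\ell\le k\le m$. When some boxes are opened, each voter votes
at the nearest open box. The voters at one box form its \emph{district}, whose
winner is decided by $g$. The question is whether one can open exactly $k$ boxes
so that $p$ wins at least $\ell$ districts.
\end{definition}

As part of the model~\cite{EFPS}, no voter is equidistant from two boxes.

\subsection{Voronoi diagrams}

Let $S\subset\R^2$ be finite. The \emph{Voronoi region} of $s\in S$ is the
closed convex set $\{x:\dist(x,s)=\dist(x,S)\}$. Two points of $S$ are adjacent
in the \emph{Delaunay graph} of $S$ if their regions share a segment of positive
length. We use two textbook facts~\cite[Chapters~7 and~9]{BCKO}, neither of
which needs general position.
\begin{enumerate}
\item[(V1)] The Delaunay graph is planar, being dual to the subdivision into
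regions. Hence its degrees sum to at most $6|S|$.
\item[(V2)] The region of $s$ is the intersection of the half-planes
$\{x:\dist(x,s)\le\dist(x,s')\}$ over the neighbors $s'$ of $s$, since these are
the half-planes that define its sides.
\end{enumerate}

\section{Hardness}

The \textsc{Clique} problem asks whether a graph on $h$ vertices contains $r$
pairwise adjacent vertices.

\begin{lemma}[\cite{CHKX}, see also Chapters 13 and 14 of~\cite{Book}]
\label{lem:clique}
\textsc{Clique} is \textup{\textsf{W}[1]}-hard with respect to $r$. Under ETH it
cannot be solved in time $f(r)\cdot h^{o(r)}$ for any computable $f$.
\end{lemma}

\paragraph{Overview of the Proof.}
We arrange $r\times r$ square tiles. The boxes near the center of a tile encode
pairs of vertices. Red voters sit at the center, and blue voters sit just inside
each of the four sides. Counting forces every district to consist of the voters
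of one tile. The blue voters along a common side stay in their own tiles exactly
when the two open boxes agree on a vertex.

\thmlower*
\begin{proof}
Let $H$ be a graph on $[h]$ with at least one edge, and let $r\ge2$. Put
$k=\ell=r^2$ and $L=20h^2$. For $i,j\in[r]$, \emph{tile} $(i,j)$ is the
axis-parallel square of side $2L$ with center $c_{ij}=(2Li,2Lj)$. The target
candidate is red. Every voter ranks red or blue first, so further candidates
play no role.

\medskip\noindent\textbf{Ballot boxes.}
Tile $(i,j)$ has a box with \emph{label} $(\alpha,\beta)\in[h]^2$ at
\[
 c_{ij}+\bigl(4(-1)^i\alpha,\;4(-1)^j\beta\bigr)
\]
whenever $i=j$ and $\alpha=\beta$, or $i\ne j$ and $\alpha\beta\in E(H)$. Thus
$k\le m\le kh^2$.

\medskip\noindent\textbf{Voters.}
The four \emph{posts} of tile $(i,j)$ are the points $c_{ij}\pm(L-1,0)$ and
$c_{ij}\pm(0,L-1)$. Centers and posts are called \emph{sites}. Number the tiles
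$t=1,\dots,k$ and let $w_t=4k+t$. Put $w_t$ blue voters at each post of tile
$t$, and $4w_t+1$ red voters at its center. Then $n\le k(40k+1)$.

To remove ties and give the voters distinct positions, move the $s$-th voter by
$\frac sn(\varepsilon,\varepsilon^2)$, where $\varepsilon=1/(10rL)$. Consider
distinct boxes $b,b'$ and write $b-b'=(d_1,d_2)$; these are integers of absolute
value at most $2rL$. For a voter $v$, the integer $\dist(v,b')^2-\dist(v,b)^2$
changes by $\frac{2s}{n}(\varepsilon d_1+\varepsilon^2d_2)$. This change is
nonzero, is less than $1$ in absolute value, and has a sign independent of $s$.
So no ties remain, and the voters of a site vote together, at an open box
nearest to that site. Nothing else about the move is used below.

\paragraph{Correctness.}
Consider boxes in two tiles with a common side. They \emph{agree} if their
labels have the same first entry, for tiles $(i,j)$ and $(i+1,j)$, or the same
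second entry, for tiles $(i,j)$ and $(i,j+1)$.

\begin{claim}\label{clm:agree}
If the two boxes agree, then each of the two posts at the common side is
strictly closer to the box in its own tile. Otherwise both posts are strictly
closer to the same box.
\end{claim}
\begin{proof}
By symmetry, consider tiles $(i,j)$ and $(i+1,j)$, and put the origin at the
midpoint of their common side. The posts are $(\theta,0)$ with $\theta=\pm1$.
The boxes are $(-L+x,y)$ and $(L+x',y')$, where $|x|,|y|,|x'|,|y'|\le4h$. The
sum $x+x'$ is a multiple of $4$, and it is zero exactly when the boxes agree.
The squared distance from $(\theta,0)$ to the right box, minus that to the left
box, is
\[
 (x+x'-2\theta)(2L+x'-x)+(y'^2-y^2).
\]
The first factor has absolute value at least $2$, the second is at least $L$,
and $|y'^2-y^2|\le16h^2<2L$. So the expression has the sign of $x+x'-2\theta$.
This is the sign of $-\theta$ if the boxes agree, and it does not depend on
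$\theta$ otherwise.
\end{proof}

Suppose that $\alpha_1,\dots,\alpha_r$ is a clique. In tile $(i,j)$ open the box
labeled $(\alpha_j,\alpha_i)$, so that neighboring open boxes agree. Every box
is within $8h<L/2$ of the center of its tile. Every site is within $L$ of its
own center and at least $2L$ from every other center, except for a post and the
center of the tile it faces. That exception is covered by
Claim~\ref{clm:agree}. Hence all voters vote in their own tiles, and red wins
all $k$ districts.

Conversely, suppose that red wins all $k$ districts. Each district contains a
center, and so exactly one. The district $D_t$ containing the center of tile $t$
has at most $4w_t\le20k$ blue voters, while any five posts hold more than $20k$.
So each district has at most four posts, and hence exactly four, as there are
$4k$ in total. By induction on $t$, the posts of $D_t$ are those of tile $t$:
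the posts of earlier tiles are already taken, and any other four of the
remaining posts hold more than $4w_t$ voters.

Let $b_t$ be the box of $D_t$. Its Voronoi region among the open boxes is convex
and contains the four posts of tile $t$. It therefore contains every box of that
tile, because $8h\le L-1$. An open box lies in no region but its own, so no box
of tile $t$ other than $b_t$ is open. Since $k$ boxes are open, each tile $t$
has exactly one, namely $b_t$.

By Claim~\ref{clm:agree}, neighboring open boxes agree. So the label opened in
tile $(i,j)$ has the form $(\alpha_j,\beta_i)$. The diagonal tiles give
$\alpha_i=\beta_i$, and the other tiles show that $\alpha_1,\dots,\alpha_r$ is a
clique.

The reduction takes polynomial time, and $k+n$ depends only on $r$. Since
$\sqrt k=r$ and $m\le r^2h^2$, an algorithm with running time
$f(k,n)\cdot m^{o(\sqrt k)}$ would solve \textsc{Clique} in time
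$f'(r)\cdot h^{o(r)}$ for a computable $f'$. Lemma~\ref{lem:clique} completes
the proof.
\end{proof}

\section{Algorithm}

Let $P$ be the set of positions of all voters and all boxes, and let $N=m+n$.
For $Q\subseteq B$, the \emph{reach} of a box $b$ is
\[
 \reach_Q(b)=\{x\in P:\dist(x,b)<\dist(x,Q)\}.
\]
Once the boxes of $Q$ are open, $b$ can attract only voters in its reach. So two
groups of boxes with disjoint reaches can be chosen independently. We show that
every solution falls into two such groups, separated by a set with a short
description. The only separator theorem we need is the classical one.

\begin{lemma}[Lipton and Tarjan~\cite{LT}]\label{lem:LT}
The vertices of a planar graph on $j$ vertices can be partitioned into sets
$Q,S_1,S_2$ such that $|Q|\le\sqrt{8j}$, $|S_1|,|S_2|\le2j/3$, and no edge joins
$S_1$ to $S_2$.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $S\subseteq B$ have size $j\ge1$. There are a partition of $S$ into
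$Q,S_1,S_2$, with $1\le|Q|\le3\sqrt j$ and $|S_1|,|S_2|\le2j/3$, and a union $X$
of at most $30\sqrt j$ closed triangles, such that
\[
 \reach_Q(b)\subseteq X\ \text{ for all } b\in S_1,
 \qquad
 \reach_Q(b)\cap X=\emptyset\ \text{ for all } b\in S_2 .
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:LT} to the Delaunay graph of $S$. For $i=1,2$, the open set
\[
 Z_i=\{x\in\R^2:\dist(x,S_i)<\dist(x,Q)\}
\]
contains the reach of every box of $S_i$.

We first show that $Z_1\cap Z_2=\emptyset$. Let $x\in Z_i$, and let $s_i$ be a
point of $S_i$ nearest to $x$. All neighbors of $s_i$ belong to $S_i\cup Q$, so
none is closer to $x$ than $s_i$. By (V2), $\dist(x,s_i)=\dist(x,S)$. Hence
every point of $Z_1\cap Z_2$ is equidistant from two points of $S$. An open set
covered by finitely many lines is empty, as required. It also follows that
$Q\ne\emptyset$, since otherwise both $S_i$ would be nonempty and $Z_1=Z_2=\R^2$.

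Now take the Voronoi regions of $Q$ alone, and intersect them with a square $R$
that has $P$ in its interior. By (V1) and (V2), the resulting convex polygons
have at most $6|Q|+4|Q|$ sides in total. Join each $q\in Q$ to the corners of
its polygon. This covers $R$ by at most $10|Q|\le30\sqrt j$ triangles.

Let $T=quu'$ be one of them, where $uu'$ is a side of the polygon of $q$. On $T$
we have $\dist(x,Q)=\dist(x,q)$, so
\[
 K_i:=T\setminus Z_i
 =\{x\in T:\dist(x,q)\le\dist(x,s)\text{ for all }s\in S_i\}
\]
is a closed convex set containing $q$. Also $K_1\cup K_2=T$, because $Z_1$ and
$Z_2$ are disjoint. If one $K_i$ contains both $u$ and $u'$, then it is all of
$T$. Otherwise one contains $u$ and the other $u'$. Being closed and covering
the segment $uu'$, they share a point $z$ of it. Then one contains the triangle
$quz$ and the other contains $qzu'$. In either case there is a triangle
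$T'\subseteq K_2$, possibly empty, with $T\setminus T'\subseteq K_1$.

Let $X$ be the union of the triangles $T'$. Then $X$ avoids $Z_2$, and
$R\setminus X$ avoids $Z_1$.
\end{proof}

Call a subset of $P$ a \emph{piece} if it is the intersection of $P$ with three
closed half-planes. Every triangle cuts out a piece. There are $N^{\Oh(1)}$
pieces, and they can be listed in polynomial time. Indeed, as a direction
rotates, the order of $P$ along it changes $\Oh(N^2)$ times, and every
half-plane cuts out a prefix of one of these orders.

\thmupper*
\begin{proof}
A \emph{state} $(U,A,F,j)$ consists of voters $U\subseteq V$, disjoint sets
$A,F\subseteq B$ of available and already opened boxes, and a number $j\ge0$ of
boxes still to open, with $|F|+j\ge1$. For a $j$-element set $S\subseteq A$,
hold the election with voters $U$ and open boxes $F\cup S$. The \emph{outcome}
of $S$ consists of the number of boxes of $S$ won by $p$, together with the
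tally at each box of $F$. The \emph{table} of the state is the set of outcomes
of all such $S$.

We compute tables recursively. The answer is yes exactly when the table of
$(V,B,\emptyset,k)$ contains a number that is at least $\ell$.

\medskip\noindent\textbf{The recursive step.}
If $j=0$, we compute the single outcome directly. Otherwise we try every
\emph{split}, which consists of
\begin{itemize}
\item a set $Q\subseteq A$ with $1\le|Q|\le3\sqrt j$,
\item integers $0\le j_1,j_2\le2j/3$ with $|Q|+j_1+j_2=j$, and
\item a union $X_1$ of at most $30\sqrt j$ pieces, with complement
$X_2=P\setminus X_1$.
\end{itemize}
For $i=1,2$, let $U_i$ be the set of voters of $U$ positioned in $X_i$, let
\[
 A_i=\{b\in A\setminus Q:\reach_Q(b)\subseteq X_i\},
\]
and compute the table of the \emph{child} $(U_i,A_i,F\cup Q,j_i)$. We then
\emph{merge} each outcome of the first child with each outcome of the second.
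That is, we add them coordinatewise, increase the number of wins by one for each
box of $Q$ whose summed tally is won by $p$, and delete the tallies of $Q$. We
return the set of all merged outcomes, over all splits.

\medskip\noindent\textbf{The correctness.}
\begin{claim}\label{clm:merge}
Fix a split, and let $S_i\subseteq A_i$ have size $j_i$ for $i=1,2$. Then
$S=Q\cup S_1\cup S_2$ has size $j$, and its outcome is the merge of the outcomes
of $S_1$ and $S_2$ in the two children.
\end{claim}
\begin{proof}
A box outside $Q$ belongs to its own reach, so $A_i\subseteq X_i$. Hence
$Q,S_1,S_2$ are disjoint and $|S|=j$.

A voter of $U_1$ is outside the reach of every box of $S_2$. As there are no
ties, this voter is closer to $Q$ than to $S_2$, and so votes at the same box
whether or not $S_2$ is open. The same holds with the indices exchanged. Thus
each box of $S_i$ has the same district as in child $i$, and the district of
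each box of $F\cup Q$ is the disjoint union of its districts in the two
children.
\end{proof}

By induction on $j$, the tables of the children are correct. By
Claim~\ref{clm:merge}, everything we return is an outcome. Conversely, let
$S\subseteq A$ have size $j$. Lemma~\ref{lem:split} provides a split, with
$j_i=|S_i|$ and $X_1=P\cap X$, for which $S_1\subseteq A_1$ and
$S_2\subseteq A_2$. By Claim~\ref{clm:merge}, the outcome of $S$ is returned.

\medskip\noindent\textbf{Running time analysis.}
A state with $j\ge1$ has at most $N^{c\sqrt j}$ children, for an absolute
constant $c$. At depth $d$ of the recursion we have $j\le(2/3)^dk$, and
\[
 \sum_{d\ge0}\sqrt{(2/3)^dk}<6\sqrt k .
\]
So each of the $\Oh(1+\log k)$ levels has at most $N^{6c\sqrt k}$ states, and
every state has $|F|\le18\sqrt k$. Consequently each table has at most
$(k+1)(n+1)^{18|C|!\sqrt k}$ entries. The work for one split is polynomial in
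$N$ and in this bound. For constant $|C|$, the total time is $N^{\Oh(\sqrt k)}$.
\end{proof}

\section{Concluding Remarks}

The exponent $\sqrt k$ for \Gerry{} follows from the planar separator theorem
and the convexity of Voronoi regions. Lemma~\ref{lem:split} does not mention
voting, so it may also replace separating curves in other nearest-facility
problems in the Euclidean plane. Its proof does use straight bisectors. We do
not know an equally short argument for planar graph metrics, which the machinery
of~\cite{MP} handles.

\end{document}
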